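\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\T}{\mathbf{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\met}{\mathbf{h}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[Polynomially many minimal surfaces]{Polynomially Many Minimal Surfaces in Quasi-Fuchsian Three-Manifolds of Fixed Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quasi-Fuchsian manifold can contain arbitrarily many closed incompressible minimal surfaces. We study how fast their number can grow with the volume of the convex core. For all $g\geq2$ and $N\geq2$, we construct a quasi-Fuchsian manifold of genus $g$ and core volume $O(gN)$ which contains at least $N^{\lfloor(3g-2)/2\rfloor}$ embedded stable incompressible minimal surfaces. The exponent is optimal for surfaces that can be told apart at a fixed scale. We also find, in every genus, a quasi-Fuchsian manifold which contains infinitely many immersed stable incompressible minimal surfaces, and whose limit set bounds a continuum of stable minimal disks.
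\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g\geq2$. A {\it quasi-Fuchsian manifold of genus $g$} is a complete hyperbolic three-manifold $M=\HH/\Gamma$ which is diffeomorphic to $S\times\R$ and has compact convex core. The limit set of $\Gamma$ is then a Jordan curve in $S^2_\infty$. We write $V(M)$ for the volume of the convex core.

{\it Closed surfaces in this paper are connected and of genus at least two, and incompressible means $\pi_1$-injective.} A {\it minimal fiber} of $M$ is the image of a minimal immersion $S\to M$ which is a homotopy equivalence. Every closed embedded incompressible minimal surface in $M$ is a minimal fiber.

An embedded minimal fiber always exists (\cite{SY79,SU82,FHS83}), and it is unique when $M$ is almost Fuchsian (\cite{Uhl83}). Anderson (\cite{And83}) showed that only finitely many are stable. Following examples of Wang (\cite{Wan12}), Huang and Wang (\cite{HW15}) constructed for each $N$ a quasi-Fuchsian manifold with at least $2^N$ embedded minimal fibers, whose genus tends to infinity with $N$. The number is unbounded in each fixed genus as well, by an unpublished construction of Hass and Thurston (see \cite{HW15}, and also \cite{Has15,HW19,FVP}).

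The dependence on $V(M)$ was taken up by Coskunuzer, Huang, Lowe and Vargas Pallete (\cite{CHLV}). They bound the size of a family of {\it disjoint} stable minimal fibers linearly in $V(M)$. Their bound is unconditional for a class of manifolds with short geodesics, and otherwise rests on a form of the Hass--Thurston conjecture on minimal foliations. We show that the growth is much faster when the surfaces may cross one another. Throughout, $v_8=3.66\ldots$ is the volume of the regular ideal octahedron, and
\[
   r=\left\lfloor\frac{3g-2}{2}\right\rfloor .
\]

\begin{theorem}\label{main}
For all integers $g\geq2$ and $N\geq2$, there is a quasi-Fuchsian manifold $M$ of genus $g$ with
\[
   V(M)<(2N+3)(g-1)v_8
\]
which contains at least $N^r$ distinct closed, embedded, incompressible, stable minimal surfaces.
\end{theorem}

The growth is thus at least quadratic already in genus two. To our knowledge, no superlinear lower bound was known in any genus.

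Our second result shows that the exponent $r$ is optimal at every fixed scale. Let $M_{\geq\eps}$ be the set of points of $M$ with injectivity radius at least $\eps$. Two surfaces are {\it $\eps$-close} if every point of $M_{\geq\eps}$ on either one is at distance less than $\eps$ from the other. Otherwise they are {\it $\eps$-separated}. Any two distinct closed surfaces are $\eps$-separated for all small $\eps$. Let $n_g(V,\eps)$ be the supremum of the sizes of families of pairwise $\eps$-separated minimal fibers, stable or not, in a quasi-Fuchsian manifold $M$ of genus $g$ with $V(M)\leq V$.

\begin{theorem}\label{sharp}
There is a universal $\eps_0>0$ such that for $g\geq2$, $0<\eps\leq\eps_0$ and $V\geq1$,
\[
   c(g)\,V^r\leq n_g(V,\eps)\leq C(g,\eps)\,V^r ,
\]
where $c(g)$ and $C(g,\eps)$ are positive constants. The lower bound is realized by embedded stable surfaces.
\end{theorem}

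For immersed surfaces, the separation hypothesis cannot be dropped, and when the genus of the surface may vary, a single manifold contains infinitely many.

\begin{theorem}\label{immersed}
For all $g\geq2$ and $K\geq1$, there is a quasi-Fuchsian manifold $M$ of genus $g$ with $V(M)<7(g-1)v_8$ such that:
\begin{enumerate}
\item $M$ contains at least $K$ distinct stable minimal fibers;
\item for every $d\geq1$, $M$ contains a closed immersed incompressible stable minimal surface of genus $d(g-1)+1$, and no two of these have the same image;
\item the limit set of $M$ is the asymptotic boundary of $2^{\aleph_0}$ distinct properly embedded stable minimal disks in $\HH$.
\end{enumerate}
\end{theorem}

Part (3) concerns the asymptotic Plateau problem. The limit sets of \cite{HW15} were shown there to bound $2^N$ minimal disks. Huang, Lowe and Seppi (\cite{HLS}) found a quasicircle bounding uncountably many stable minimal disks. Their curve is not invariant under a quasi-Fuchsian group, and they point to Anderson's finiteness theorem as a possible obstacle to using limit sets. Part (3) shows that limit sets can be used, in every genus. Part (2) should be compared with the infinitely many embedded minimal surfaces found in \cite{CHLV}, which are of saddle type and are not asserted to be incompressible.

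\subsection*{Outline of the construction}
The surface $S$ contains $r$ subsurfaces with disjoint interiors, each a one-holed torus or a four-holed sphere; this count also appears in the work of Brock and Farb on the Weil--Petersson rank (\cite{BF06}). Above each subsurface we stack $N-1$ curves in $S\times\R$. Agol's octahedral blocks (\cite{Ago03}) give the complement of these curves a hyperbolic structure of volume $O(gN)$. Long Dehn fillings then produce quasi-Fuchsian manifolds in which every curve is a barrier for least area surfaces. The use of such curves as barriers is due to Hass and Thurston (\cite{Has15}). A fiber can cross each stack at any of $N$ heights, and the heights in different stacks are independent. So the volumes of the stacks add, while the numbers of choices multiply.

\subsection*{Plan of the paper}
In \S2 we recall the results we need on minimal surfaces and Dehn filling. In \S3 we prove Theorem \ref{main}. Theorem \ref{sharp} is proved in \S4 by counting short pants decompositions, and Theorem \ref{immersed} in \S5 by minimizing area in cyclic covers.

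\section{Preliminaries}

\subsection{Quasi-Fuchsian manifolds}
The convex core of $M$ contains every closed minimal surface. Its boundary consists of two incompressible surfaces whose path metrics are hyperbolic (\cite{Thu80}); in the Fuchsian case both coincide with the core. The manifold $M$ is exhausted by compact domains with smooth strictly convex boundary (\cite{Lab91}). Conversely, a compact hyperbolic manifold $H\cong S\times[0,1]$ with locally convex boundary embeds isometrically in a quasi-Fuchsian manifold, as a convex deformation retract containing the convex core (\cite[\S I.2.4]{CEG87}).

\subsection{Minimal surfaces}\label{ms}
A minimal surface in a hyperbolic three-manifold has Gauss curvature at most $-1$. Hence a minimal fiber has area at most $4\pi(g-1)$. By monotonicity, a minimal surface through the center of an embedded ball of radius $s$, with no boundary in the ball, has area at least $\pi s^2$ there. Stability of two-sided surfaces passes to covers, and stable two-sided surfaces satisfy Schoen's interior curvature estimate (\cite{Sch83}).

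\begin{theorem}[{\cite{SY79,SU82}, \cite[Theorem 5.1 and \S7]{FHS83}}]\label{exist}
Let $W$ be a compact orientable irreducible Riemannian three-manifold with strictly convex boundary. Let $F\subset W$ be a closed orientable embedded incompressible surface. Then the inclusion of $F$ is homotopic to an immersion into $\Int W$ of least area in its homotopy class. This immersion is an embedding or double covers a one-sided surface.
\end{theorem}

The second case cannot occur if $[F]\neq0$ in $H_2(W;\Z/2)$.

To distinguish immersed surfaces we use the following observation.

\begin{lem}\label{image}
Let $f:F\to M=\HH/\Gamma$ be an incompressible minimal immersion of a closed surface, with lift $\tilde f:\widetilde F\to\HH$. If $f_*\pi_1(F)$ is the whole stabilizer of $\tilde f(\widetilde F)$ in $\Gamma$, then $f$ is determined among such immersions by its image, up to reparametrization.
\end{lem}

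\begin{proof}
Identify two points of $F$ when $f$ defines the same germ of surface at both. By unique continuation, the quotient map $F\to F_0$ is a finite covering, and the induced immersion $f_0:F_0\to M$ depends only on $f(F)$. The kernel of $(f_0)_*$ meets the finite index subgroup $\pi_1(F)$ trivially, so it is finite, hence trivial. The image of $(f_0)_*$ stabilizes $\tilde f(\widetilde F)$. Therefore $F=F_0$.
\end{proof}

\subsection{Octahedral blocks and Dehn filling}\label{blocks}
An {\it elementary move} on a pants decomposition of $S$ replaces one curve $a$ by a curve $b$. The other curves cut out a one-holed torus or four-holed sphere $Y\supset a$, and $b\subset Y$ meets $a$ once or twice respectively. The {\it block} of the move is
\[
   (\Int Y\times[0,1])\setminus(a\times\{0\}\cup b\times\{1\}).
\]
Agol (\cite[Lemma 2.3 and its proof]{Ago03}) showed that it has a hyperbolic structure with rank one cusps, whose boundary consists of totally geodesic thrice-punctured spheres. It is made of one regular ideal octahedron if $Y$ is a one-holed torus, and of two otherwise. For a path of moves in which no curve survives throughout, the blocks glue along these spheres to a complete hyperbolic structure.

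We also need Thurston's hyperbolic Dehn filling theorem.

\begin{theorem}[{\cite[Chapters 5--6]{Thu80}, \cite[Appendix B]{BP01}}]\label{fill}
Let $Z$ be an orientable cusped hyperbolic three-manifold of finite volume. On each cusp torus choose a sequence of integral homology classes leaving every finite set. Let $Z_n$ be the orbifold obtained by filling along the $n$-th classes, where $p$ times a primitive class gives a core of cone angle $2\pi/p$. For large $n$, $Z_n$ is hyperbolic. Its metric can be chosen to converge to that of $Z$ smoothly on compact subsets of $Z$, and $\vol(Z_n)\to\vol(Z)$.
\end{theorem}

We use this in its standard symmetric form: {\it if an isometric involution $\tau$ of $Z$ preserves the filling classes up to sign, the metrics can be chosen $\tau$-invariant.} Indeed, a small deformation of the complete holonomy is determined up to conjugacy by its filling coefficients. So the deformed holonomy $\rho_n$ is conjugate to $\rho_n\circ\tau_*$ in $\mathrm{Isom}(\HH)$. As its centralizer is trivial, $\rho_n$ extends to the orbifold group of $Z/\tau$, and the extensions converge. The deformed structure on the truncated manifold can then be constructed on its quotient by $\tau$. Finally $\tau$ extends over the filling tubes, because the extended holonomy permutes their axes.

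\section{Main Construction}

In \S3.1 we show that a piece of a thin cusp is a barrier. In \S3.2 and \S3.3 we build quasi-Fuchsian manifolds with many such barriers, and in \S3.4 we prove Theorem \ref{main}.

\subsection{Thin collars}

\begin{definition}
A {\it $\delta$-collar} in a hyperbolic three-manifold is an embedded product $T\times[0,5]$, where $T$ is the quotient of $\R^2$ by a lattice with a basis of vectors shorter than $\delta$. We require the hyperbolic metric $\met$ to be $\delta$-close in $C^3$ to $dt^2+e^{-2t}|dx|^2$, in the coordinates $(x,t)\in\R^2\times[0,5]$.
\end{definition}

Fix a smooth positive function $w$ on $[0,5]$ with $w=e^{-t}$ on $[0,3]$ and $w'>0$ on $[4,5]$. Fix a cutoff function $\chi$ equal to $1$ on $[0,2]$ and to $0$ on $[3,5]$. Given disjoint $\delta$-collars, the {\it modified metric} is $\met$ outside them, and on each of them it is
\[
   \widehat\met=\chi(t)\,\met+(1-\chi(t))\,(dt^2+w(t)^2|dx|^2).
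\]

Results like the next one appear in \cite{Has15,HW19,FVP}. We include a proof, since we need a constant that is independent of the manifold and of the genus. Playing curvature estimates against short translations in a cusp is an idea found in \cite{CHMR}.

\begin{lem}\label{trap}
There is a universal $\delta_0>0$ with the following property. Let $W$ be a compact orientable irreducible hyperbolic three-manifold with finitely many disjoint $\delta_0$-collars. Suppose that $\partial W$ consists of their ends $T\times\{5\}$ and of strictly convex surfaces. Let $F\subset W$ be a closed orientable embedded incompressible surface with $[F]\neq0$ in $H_2(W;\Z/2)$.

Then $F$ is homotopic in $W$ to an embedded surface $\Sigma$ of least $\widehat\met$-area in its homotopy class, and $\Sigma$ misses $T\times[1,5]$ in each collar. In particular, $\Sigma$ is a stable minimal surface for the hyperbolic metric.
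\end{lem}

\begin{proof}
The boundary of $W$ is strictly convex for $\widehat\met$, so Theorem \ref{exist} provides $\Sigma$. Suppose that in some collar the maximum of $t$ on $\Sigma$ is $t_0\geq1$. The tori with $t\in[4,5]$ are strictly convex, so $t_0<4$ by the maximum principle.

Let $\widetilde\Sigma$ be the preimage of $\Sigma$ in $\R^2\times[0,5]$, and translate so that $(0,t_0)\in\widetilde\Sigma$. For small $\delta_0$, the metric $\widehat\met$ is $C^3$-close to the fixed metric $dt^2+w^2|dx|^2$. The tangent plane at $(0,t_0)$ is horizontal. By Schoen's estimate, there is a universal $\eta>0$ such that $\widetilde\Sigma$ contains the graph of a function $u$ on $\Delta=\{|x|<\eta\}$, with $u\leq u(0)=t_0$. We take $\delta_0<\eta/4$.

Let $e$ be either of the two short basis vectors of the lattice. The function $u(x)-u(x-e)$ is nonnegative at $0$ and nonpositive at $e$, so it has a zero in the convex set $\Delta\cap(\Delta+e)$. The graphs of $u$ and $u(\cdot-e)$ are both open subsets of the embedded surface $\widetilde\Sigma$. Hence the zero set is open as well as closed, and $u(x)=u(x-e)$ on $\Delta\cap(\Delta+e)$. The graph of $u$ over a fundamental parallelogram therefore projects to a torus contained in $\Sigma$. This is impossible, since $\Sigma$ is connected of genus at least two.
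\end{proof}

\subsection{A cusped model}
Cut $g$ one-holed tori off $S$. What remains is a chain of $g-2$ pairs of pants; if $g=2$, we let the two tori share their boundary. Joining consecutive pants in pairs gives $\lfloor(g-2)/2\rfloor$ four-holed spheres, with at most one pair of pants left over. We obtain
\[
   g+\lfloor(g-2)/2\rfloor=r
\]
one-holed tori and four-holed spheres $Y_1,\dots,Y_r$, numbered so that $Y_1$ is a one-holed torus. Let $Q$ be the set of their boundary curves. In $Y_i$ choose curves $a_i,b_i$ related by an elementary move. Then $P=Q\cup\{a_1,\dots,a_r\}$ is a pants decomposition, so $|Q|=3g-3-r$.

For $0\leq j\leq N$, put $\gamma_{i,j}=a_i$ if $j$ is even and $\gamma_{i,j}=b_i$ if $j$ is odd. Starting from $P$, perform for each $i$ the moves
\[
   \gamma_{i,0}\to\gamma_{i,1}\to\dots\to\gamma_{i,N},
\]
and call their blocks $B_{i,1},\dots,B_{i,N}$. Then replace the curves of $Q$ one at a time, by one move each. Let $P'$ be the final pants decomposition.

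No curve survives throughout this path. Gluing its blocks gives a finite volume hyperbolic structure with totally geodesic boundary on
\[
   X=(S\times[0,N])\setminus\bigl(P\times\{0\}\ \cup\ L\ \cup\ P'\times\{N\}\bigr),
   \qquad
   L=\bigcup_{i=1}^r\bigcup_{j=1}^{N-1}\gamma_{i,j}\times\{j\}.
\]
Here we have slid curves in different $Y_i$ vertically past one another. Counting octahedra, $\vol(X)/v_8$ is at most $(2g-2)N+3g-4$ for even $g$, and at most $(2g-3)N+3g-3$ for odd $g$. In both cases
\begin{equation}\label{volX}
   \vol(X)<(2N+3)(g-1)v_8 .
\end{equation}

The component $\gamma_{i,j}\times\{j\}$ of $L$ gives a rank two cusp. Its cross-section is made of two flat annuli, one from $B_{i,j}$ and one from $B_{i,j+1}$. There are only two isometry types of blocks. So for each $\delta>0$ we can fix disjoint $\delta$-collars in these cusps, with $t$ increasing into the cusp, {\it at a depth in the blocks which depends only on $\delta$}.

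\subsection{Filling the cusps}
We remove all cusps at once by doubling, a device used for convex cores in \cite{BO04}. For a component of $L$, let $\mu$ be its meridian and $\lambda$ the longitude given by the level surface. Let $H_n$ be obtained from $S\times[0,N]$ by surgery of slope $\mu+n\lambda$ on every component of $L$. Such a surgery amounts to cutting along a level surface and regluing by a power of a Dehn twist. Hence $H_n\cong S\times[0,N]$, and the cores of the surgeries are essential simple curves in level surfaces. We regard $X$ as a subset of $H_n$. The end $T\times\{5\}$ of the collar of $\gamma_{i,j}$ bounds a solid torus $\T_{i,j}\subset H_n$.

\begin{lem}\label{manifold}
Fix $\delta>0$. For large $n$, $H_n$ is a convex deformation retract of a quasi-Fuchsian manifold $M_n$ of genus $g$ with $V(M_n)<(2N+3)(g-1)v_8$. The metrics of $M_n$ converge to that of $X$ smoothly on compact subsets of $X$. In particular, the chosen collars are $\delta$-collars in $M_n$ for large $n$.
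\end{lem}

\begin{proof}
Let $Z$ be the double of $X$ along its geodesic boundary, and $\tau$ the reflection. Then $Z$ is a link complement in $S\times S^1$. Fill the cusps of $L$ along $\mu+n\lambda$, and their mirror images along the mirror classes. Fill the cusps of $P$ and $P'$ along $n$ times the meridian. By Theorem \ref{fill}, for large $n$ we get a closed hyperbolic orbifold $Z_n$ on which $\tau$ is an isometric reflection.

One half of $Z_n$ is $H_n$. It has no singular points in its interior. Its boundary is totally geodesic except along $P$ and $P'$, where the interior dihedral angle is $\pi/n$. So the boundary is locally convex, and \S2.1 gives $M_n$. Finally,
\[
   V(M_n)\leq\vol(H_n)=\tfrac12\vol(Z_n)\longrightarrow\vol(X),
\]
and we apply \eqref{volX}.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[\bf Proof of Theorem \ref{main}]
There are three steps.

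\smallskip\noindent
\textbf{Step 1}: {\it The drilled manifold.} Take $\delta=\delta_0$ and $M=M_n$ as in Lemma \ref{manifold}. Let $\CC\cong S\times[0,1]$ be a compact domain in $M$ with smooth strictly convex boundary, containing $H_n$ in its interior. Put
\[
   W=\CC\setminus\bigcup_{i,j}\Int\T_{i,j}.
\]
A sphere in $W$ bounds a ball in $\CC$. This ball contains no $\T_{i,j}$, since the core of $\T_{i,j}$ is essential in $\CC$. Thus $W$ is irreducible, and it satisfies the hypotheses of Lemma \ref{trap}.

\smallskip\noindent
\textbf{Step 2}: {\it The homotopy classes.} For $k=(k_1,\dots,k_r)\in\{1,\dots,N\}^r$, choose a smooth function $S\to(0,N)$ equal to $k_i-\frac12$ near $a_i\cup b_i$ for every $i$. This is possible because the sets $a_i\cup b_i$ are disjoint. Its graph $F_k$ misses $L$, so it is a surface in $H_n$.

There is a vertical diffeomorphism of $S\times[0,N]$ which makes $F_k$ level, and which is independent of the point of $S$ near each $a_i\cup b_i$. It keeps the components of $L$ level and preserves their longitudes. Hence both sides of $F_k$ remain products after the surgeries, and $F_k\to M$ is a homotopy equivalence.

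Push $F_k$ out of the cusps of $L$ by an isotopy of $X$, so that it lies in $W$. Then
\begin{equation}\label{side}
   \T_{i,j}\ \text{lies below}\ F_k\quad\Longleftrightarrow\quad j<k_i .
\end{equation}
Since $F_k\to W\to M$ is a homotopy equivalence, $F_k$ is incompressible in $W$ and nonzero in $H_2(W;\Z/2)$.

\smallskip\noindent
\textbf{Step 3}: {\it The minimal surfaces.} By Lemma \ref{trap}, $F_k$ is homotopic in $W$ to an embedded stable minimal surface $\Sigma_k$, which is a minimal fiber of $M$. An arc in $W$ from $\partial\T_{i,j}$ to the top of $\CC$ has the same mod $2$ intersection number with $\Sigma_k$ as with $F_k$. So \eqref{side} holds for $\Sigma_k$ too. Hence $\Sigma_k$ determines $k$, and the $N^r$ surfaces $\Sigma_k$ are distinct.
\end{proof}

\section{Sharpness of the Exponent}

We first show that a definite proportion of the surfaces $\Sigma_k$ are separated at a universal scale. We then prove the upper bound in Theorem \ref{sharp}.

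\subsection{Separating the surfaces}

\begin{lem}\label{lower}
There is a universal $\eps_0>0$ such that, for $N\geq3$ and large $n$, at least $((N-2)/J)^r$ of the surfaces $\Sigma_k\subset M_n$ are pairwise $\eps_0$-separated, where $J=4(g-1)/\eps_0^2$.
\end{lem}

\begin{proof}
In the interior of each of the two model blocks, fix an arc which runs from the cusp of $a$ to the cusp of $b$ and is vertical in these cusps. Truncate it at the depth where the $\delta_0$-collars end. Choose $\eps_0$ so that all balls of radius $4\eps_0$ centered on these two compact arcs are embedded in the interiors of the blocks.

For $2\leq j\leq N-1$ we get an arc $\alpha_{i,j}\subset B_{i,j}$ joining $\T_{i,j-1}$ to $\T_{i,j}$. For large $n$, the balls of radius $2\eps_0$ in $M_n$ centered on $\alpha_{i,j}$ are embedded and lie in the interior of $B_{i,j}$. A minimal fiber passing within $\eps_0$ of $\alpha_{i,j}$ thus has area at least $\pi\eps_0^2$ in this block. By the area bound, it does so for at most $J$ of the arcs.

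Consider only indices in $\{2,\dots,N-1\}^r$. By \eqref{side}, $\Sigma_{l}$ meets $\alpha_{i,l_i}$ for every $i$. If $\Sigma_k$ is $\eps_0$-close to $\Sigma_l$, it passes within $\eps_0$ of all these arcs. So for given $k$ there are at most $J^r$ such $l$, including $k$ itself. A greedy choice gives the required family.
\end{proof}

\subsection{Short pants decompositions}
Now let $M=\HH/\Gamma$ be any quasi-Fuchsian manifold of genus $g$, and identify $\Gamma$ with $\pi_1(S)$. For $u,v\in\Gamma$ and $D>0$, consider the convex set
\[
   E_D(u,v)=\{x\in\HH : d(x,ux)\leq D,\ d(x,vx)\leq D\}.
\]

\begin{lem}\label{anchor}
There are $\eta,R>0$, depending only on $D$, such that if $u$ and $v$ do not commute, then $E_D(u,v)$ projects into $M_{\geq\eta}$ and has diameter at most $R$.
\end{lem}

\begin{proof}
If the injectivity radius at a point is small enough in terms of $D$, the ball of radius $D$ about it lies in a Margulis tube (\cite{BM82}). Loops of length at most $D$ at that point then commute. This gives $\eta$.

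If there were no $R$, we could find groups $\Gamma_n$ and noncommuting $u_n,v_n\in\Gamma_n$ such that $E_D(u_n,v_n)$ contains a segment of length $n$. Conjugate so that the midpoint is a fixed point $o$. A subsequence of $(u_n,v_n)$ converges to a pair of isometries moving each point of a complete geodesic by at most $D$. These fix both endpoints of the geodesic, so they commute. Then the nontrivial elements $[u_n,v_n]$ move $o$ by distances tending to zero, contrary to the first assertion.
\end{proof}

Fix a model pair of pants, with generators $u,v$ of its fundamental group such that $u$, $v$ and $uv$ represent the boundary curves. For each isotopy class of essential pairs of pants $\Pi$ in $S$, fix an identification with the model. This gives a noncommuting pair $(u_\Pi,v_\Pi)$ in $\Gamma$, up to simultaneous conjugation.

By Bers' theorem, every hyperbolic metric on $S$ has a geodesic pants decomposition with all lengths at most some $B=B(g)$. A marked hyperbolic pair of pants is determined by its boundary lengths. Compactness of $[0,B]^3$ and the collar lemma (see \cite{Bus92}) therefore give constants $D=D(g)$ and $D'=D'(g,\eps)$, and a point $x_\Pi$ in each pair of pants $\Pi$ of this decomposition, such that:
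\begin{enumerate}
\item[(a)] the pair $(u_\Pi,v_\Pi)$ is represented by loops of length at most $D$ at $x_\Pi$;
\item[(b)] each point of $\Pi$ where $S$ has injectivity radius at least $\eps$ is within $D'$ of $x_\Pi$.
\end{enumerate}
Fix this $D$, and the corresponding $\eta$ and $R$. Call $\Pi$ {\it short} in $M$ if $E_D(u_\Pi,v_\Pi)\neq\emptyset$. Call a pants decomposition short if all its pairs of pants are short.

\begin{lem}\label{count}
There are at most $C(g)(1+V(M))^r$ isotopy classes of short pants decompositions.
\end{lem}

\begin{proof}
Let $\mathcal N$ be a maximal subset of the convex core, contained in $M_{\geq\eta}$, whose points are at mutual distance at least $\eta$. The balls of radius $\eta/4$ about its points are embedded and disjoint, so at most $C_1V(M)$ of them lie in the core. Each of the others contains a point of the boundary of the core. The intrinsic disks of radius $\eta/4$ about these boundary points are embedded and disjoint, and the boundary has area at most $8\pi(g-1)$. Hence $|\mathcal N|\leq C_2(1+V(M))$, with constants depending only on $g$.

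If $\Pi$ is short, then $E_D(u_\Pi,v_\Pi)$ meets the convex hull of the limit set, since projection to the hull is equivariant and $1$-Lipschitz. By Lemma \ref{anchor}, the pair $(u_\Pi,v_\Pi)$ is then represented by loops of length at most $D+2\eta$ at a point of $\mathcal N$. By volume comparison, each point of $\mathcal N$ carries a bounded number of homotopy classes of such loops. So at most $m=C_3(1+V(M))$ multicurves are boundaries of short pairs of pants.

It remains to show that {\it every pants decomposition is the union of the boundaries of at most $r$ of its pairs of pants}, for then at most $m^r$ decompositions are short. The dual graph is connected, with $2g-2$ vertices and $3g-3$ edges. Choose a spanning tree, and color the vertices black and white so that each edge of the tree has ends of both colors. At most $g$ edges, loops included, have both ends of the same color. The black vertices, together with one end of each white--white edge, meet every edge. So do the white vertices, together with one end of each black--black edge. The sizes of these two sets add up to at most $3g-2$, so one of them has at most $r$ elements.
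\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
Surfaces which are $\eps_0$-separated are $\eps$-separated for $\eps\leq\eps_0$. For the lower bound, apply Lemma \ref{lower} with the largest $N$ such that $(2N+3)(g-1)v_8\leq V$. If there is no such $N\geq3$, use the totally geodesic surface in a Fuchsian manifold.

For the upper bound, choose for each short $\Pi$ a point $z_\Pi$ in the projection of $E_D(u_\Pi,v_\Pi)$ to $M$. For a short pants decomposition $P$, let $U_P$ be the union of the closed balls of radius $D'+R$ about its $2g-2$ points $z_\Pi$. Fix a cover of $U_P$ by at most $q=q(g,\eps)$ balls of radius $\eps/3$.

Parametrize a minimal fiber by a map $f:S\to M$ inducing our identification of $\pi_1(S)$ with $\Gamma$. The induced metric has curvature at most $-1$. By the Ahlfors--Schwarz lemma, $f$ is $1$-Lipschitz for the hyperbolic metric in the same conformal class. Let $P$ be a Bers decomposition for this hyperbolic metric. By (a) and Lemma \ref{anchor}, $P$ is short and $d(f(x_\Pi),z_\Pi)\leq R$. If $f(x)\in M_{\geq\eps}$, then $S$ has injectivity radius at least $\eps$ at $x$, because $f$ is incompressible and $1$-Lipschitz. So (b) gives
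\[
   f(S)\cap M_{\geq\eps}\subset U_P .
\]
Record $P$, and record which balls of the cover of $U_P$ meet $f(S)$. Two minimal fibers with the same record are $\eps$-close. By Lemma \ref{count}, there are at most $2^qC(g)(1+V)^r$ records. \qed

\begin{rem}
We do not know whether the upper bound holds for embedded stable minimal fibers with no separation hypothesis. The difficulty is that many of them might accumulate on a one-parameter family of minimal surfaces in a geometric limit. The same issue arises in \cite{CHLV}.
\end{rem}

\section{Immersed Surfaces and Minimal Disks}

We now prove Theorem \ref{immersed}. Take $M$ from Lemma \ref{manifold} with $N=2$ and $\delta=\delta_0/K$, so that $V(M)<7(g-1)v_8$. We use only the solid torus $\T=\T_{1,1}$. Let $U$ be the union of $\T$ and its collar. With $\CC$ as in \S3.4, now put $W=\CC\setminus\Int\T$.

Identify $\CC$ with $S\times[-1,1]$ so that $U$ is a standard tubular neighborhood of $\gamma\times\{0\}$, where $\gamma$ is a nonseparating simple curve. The level $S\times\{0\}$ cuts $\partial U$ into an upper and a lower annulus. Adding one of them to $(S\times\{0\})\setminus U$ gives surfaces $F^+$ and $F^-$, which pass above and below $\T$ respectively. Corners are smoothed without further comment. As before $W$ is irreducible, and so are its finite covers (\cite{MSY82}).

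\subsection{Spinning around the solid torus}
Spinning a surface around a torus is a known topological operation; see \cite{HRW} for a recent use in counting surface subgroups of cusped manifolds. In our setting all the spun surfaces become homotopic in $M$.

\begin{proof}[Proof of Theorem \ref{immersed}(1)]
Let $\phi:\pi_1(W)\to\Z$ be the intersection number with the vertical annulus running from $\T$ down to $\gamma\times\{-1\}$. It vanishes on $\pi_1(F^+)$ and maps $\pi_1(\partial U)$ onto $\Z$. For $1\leq k\leq K$, let $W'_k$ be the cover of $W$ with group $\phi^{-1}(k\Z)$. An index $k$ sublattice of $\langle e_1,e_2\rangle$ has a basis $pe_1,\ se_1+qe_2$ with $pq=k$ and $0\leq s<p$. Hence the preimage of the collar is a single $k\delta$-collar, and so a $\delta_0$-collar.

A lift of $F^+$ to $W'_k$ meets the torus above $\partial U$ in an annulus. Replace this annulus by the complementary annulus of that torus. The result is an embedded surface $G_k\subset W'_k$ of genus $g$. A loop in $G_k$ crossing the new annulus once has $\phi=\pm k$. Thus $\phi(\pi_1(G_k))=k\Z$.

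Both annuli project into the solid torus $U$, whose fundamental group is generated by $\gamma$. After reparametrizing by a power of a Dehn twist, the two projections are homotopic in $U$ relative to the boundary. So $G_k\to M$ is a homotopy equivalence, and Lemma \ref{trap} applies to $G_k\subset W'_k$. Projecting the resulting surface gives a stable minimal immersion $f_k:S\to W$ which is a homotopy equivalence to $M$, with $\phi((f_k)_*\pi_1(S))=k\Z$. By Lemma \ref{image}, the images of $f_1,\dots,f_K$ are distinct.
\end{proof}

\subsection{Periodic surfaces}
As in \cite{HW15,HLS}, we now make many independent binary choices. Here they are made at the lifts of the single barrier $\T$.

Choose a nonseparating simple curve $c\subset S$, disjoint from and not homotopic to $\gamma$, such that $A=c\times[-1,1]$ misses $U$. Intersection with $c$ defines an infinite cyclic cover $M^\infty$ of $M$, and cyclic covers $M^d$ of each degree $d$. Let $W^\infty$ and $W^d$ be the preimages of $W$. Denote the consecutive lifts of $A$ by $A_j$, and the lift of $\T$ between $A_j$ and $A_{j+1}$ by $\T_j$. The collar lifts isometrically around each $\T_j$.

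For $\sigma\in\{+,-\}^{\Z}$, let $F_\sigma\subset W^\infty$ be the surface which agrees with the lift of $F^{\sigma(j)}$ between $A_j$ and $A_{j+1}$. If $\sigma$ has period $d$, it descends to a closed surface in $W^d$ whose inclusion in $M^d$ is a homotopy equivalence. Lemma \ref{trap} gives an embedded stable minimal fiber $\Sigma_\sigma$ of $M^d$ homotopic to it in $W^d$. As in \S3.4,
\begin{equation}\label{code}
   \T_j\ \text{lies below}\ \Sigma_\sigma\quad\Longleftrightarrow\quad\sigma(j)=+ .
\end{equation}

\begin{proof}[Proof of Theorem \ref{immersed}(2)]
Let $\sigma(j)=+$ exactly when $d$ divides $j$. The surface $\Sigma_\sigma\subset M^d$ has genus $d(g-1)+1$, and it projects to an incompressible stable minimal immersion in $M$. Its preimage in $\HH$ is a disk. An element of $\Gamma$ preserving this disk preserves each of its sides. By \eqref{code} it shifts the indices $j$ by a multiple of $d$, so it lies in $\pi_1(M^d)$. By Lemma \ref{image}, different values of $d$ give different images.
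\end{proof}

To pass to nonperiodic sequences, we need local area bounds independent of the period.

\begin{lem}\label{pieces}
There are constants $a_0,R_0$ with the following property. For every $\sigma$ of period $d\geq3$, the preimage of $\Sigma_\sigma$ in $M^\infty$ is a union of compact connected surfaces $\Sigma^j$, $j\in\Z$, such that $\Sigma^j$ meets $\Sigma^{j+1}$, has area at most $a_0$, and lies within $R_0$ of $A_j\cup A_{j+1}$.
\end{lem}

\begin{proof}
We work first in $W^d$, with the modified metric, which is pulled back from $W$. Write $F$ for the closed surface covered by $F_\sigma$, and $\Sigma=\Sigma_\sigma$. Perturb the annuli $A_j$ slightly so that they are transverse to $\Sigma$. Since $\Sigma$ separates the two boundary circles of $A_j$, it contains a simple curve $c_j'$ which is essential in $A_j$. Let $c_j=F\cap A_j$.

Let $f:F\to\Sigma$ be a diffeomorphism homotopic in $W^d$ to the inclusion of $F$. The disjoint curves $f^{-1}(c_j')$ are homotopic to the curves $c_j$ in $M^d$, hence in $F$. The $c_j$ are pairwise nonhomotopic, so after an isotopy $f(c_j)=c_j'$ for all $j$. Let $F^j$ be the part of $F$ between $c_j$ and $c_{j+1}$, and put $\Sigma^j=f(F^j)$. The homotopy sweeps out a singular annulus $C_j$ from $c_j$ to $c_j'$. Relative to its boundary, $\Sigma^j$ is homotopic to $C_j\cup F^j\cup C_{j+1}$.

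The manifold $W$ deformation retracts to the union of $S\times\{1\}$, $\partial\T$ and a vertical annulus joining them. Hence
\[
   \pi_1(W)=\pi_1(S)*_{\langle\gamma\rangle}\Z^2 .
\]
As $c$ is not conjugate into $\langle\gamma\rangle$ in $\pi_1(S)$, it fixes only one vertex of the Bass--Serre tree. Its centralizer therefore lies in $\pi_1(S)$ and equals $\langle c\rangle$. Since $W^d$ is aspherical, it follows that $C_j$ is homotopic into $A_j$ relative to its boundary. There it can be given area at most $2\Area(A_j)$: sweep $c_j$ to a boundary circle of $A_j$, rotate along that circle as needed, and sweep back to $c_j'$. The least area property of $\Sigma$ gives
\[
   \Area(\Sigma^j)\leq\Area(F^j)+2\Area(A_j)+2\Area(A_{j+1})\leq a_0 ,
\]
with $a_0$ independent of $\sigma$, $d$ and $j$. On $\Sigma$ the modified and hyperbolic metrics agree.

The same homotopy shows that the pieces lift to surfaces $\Sigma^j\subset M^\infty$, $j\in\Z$, with boundary in $A_j\cup A_{j+1}$, and that consecutive ones share a curve. The injectivity radius of $M^\infty$ is bounded below. Since $\Sigma^j$ is connected, the area bound and monotonicity bound the distance of its points from its boundary.
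\end{proof}

\subsection{A continuum of disks}

\begin{proof}[Proof of Theorem \ref{immersed}(3)]
Fix any $\sigma\in\{+,-\}^{\Z}$. Let $\sigma_n$ have period $2n+1$ and agree with $\sigma$ on $[-n,n]$. Let $S_n\subset M^\infty$ be the preimage of $\Sigma_{\sigma_n}$.

By Lemma \ref{pieces} and Schoen's estimate, the $S_n$ have locally bounded area and bounded curvature. A subsequence converges smoothly, with finite multiplicity, to a properly embedded minimal surface $S_\infty$ in the preimage of the convex core. We may assume that for each $j$ the $j$-th pieces converge in the Hausdorff topology. Their limits are connected, consecutive ones meet, and they cover $S_\infty$. So $S_\infty$ is connected, and the multiplicity is constant. A generic lifted arc from the bottom to the top of $\CC$ meets each $S_n$ an odd number of times, so the multiplicity is odd. Mod $2$ intersection numbers with arcs therefore pass to the limit. Thus $S_\infty$ separates top from bottom and satisfies \eqref{code}.

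Let $D_\sigma$ be the preimage of $S_\infty$ in $\HH$. Let $E_\pm$ be the two components of the preimage of $M\setminus\CC$. Each component of $D_\sigma$ separates $\HH$, and by parity one of them separates $E_+$ from $E_-$. The group $\pi_1(M^\infty)$ preserves $E_\pm$ and permutes the components transitively, so all of them do. They all meet a fixed compact arc, so they form a finite set, linearly ordered from $E_-$ to $E_+$. The group preserves this order. Hence $D_\sigma$ is connected.

The preimages $D_n\subset\HH$ of the $S_n$ are properly embedded stable minimal disks converging to $D_\sigma$. As $D_\sigma$ is two-sided, the sheets of $D_n$ are graphs over any given compact part of $D_\sigma$ for large $n$. So $D_\sigma$ is stable, and any loop in it is a limit of loops in $D_n$ inside a fixed ball. By the convex hull property, these loops contract in $D_n$ within that ball. For large $n$, the contraction projects to $D_\sigma$. Thus $D_\sigma$ is a disk.

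This disk lies in the convex hull of the limit set $\Lambda_\Gamma$. It separates $E_+$ from $E_-$, and both of these accumulate at every point of $\Lambda_\Gamma$. So its asymptotic boundary is exactly $\Lambda_\Gamma$. Finally, $D_\sigma$ determines $\sigma$ by \eqref{code}, and we obtain $2^{\aleph_0}$ distinct disks.
\end{proof}

\end{document}
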